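\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}

\title[A short proof of Strichartz estimates in a vacuum model]{A short proof of the Strichartz estimates for linearized compressible Euler in a vacuum model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the acoustic wave equation on the half-space which models the linearized irrotational compressible Euler equations near a physical vacuum boundary. Avadanei proved Strichartz estimates for it above a sharp regularity threshold, using pointwise Laguerre asymptotics and oscillatory kernel bounds for clusters of gallery modes. We give a short proof that uses neither. Each horizontal slice of a gallery mode solves a constant coefficient dispersive equation, and one $L^2$ bound, read off from the Laguerre generating function, makes the resulting estimates summable over the modes. The argument covers all exponents and all pressure laws in the original theorem. It also reaches the threshold itself for the spatial exponents $2<r<\infty$.
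\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns sound waves in a gas with pressure law $p=\varrho^{\kappa+1}$, $\kappa>0$, which is surrounded by vacuum. In the physical vacuum regime, the square of the sound speed vanishes like the distance to the free boundary. For irrotational flows the linearized velocity has a potential, which solves a degenerate wave equation. Its model on the half-space $\Omega=\{x\in\R^d: x_d>0\}$, $d\geq 2$, is
\begin{equation}\label{wave}
(\partial_t^2-\kappa x_d\Delta-\partial_d)u=0,\qquad (u,\partial_tu)(0)=(u_0,u_1).
\end{equation}
Avadanei \cite{Av} determined how much regularity is needed to bound $\nabla^2u$ in $L^q_tL^r_x$. Our aim is to give a simpler proof of his results.

\subsection{Notations and function spaces}
We write $x=(x',y)$, with $y=x_d$, and set
\[
a=\frac1\kappa,\qquad m=d-1,\qquad \theta=\frac12-\frac1r,\qquad \mu_n=1+2\kappa n.
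\]
A hat denotes the unitary Fourier transform in $x'$, with dual variable $\xi\in\R^m$, and $|D'|$ is the multiplier with symbol $|\xi|$. Implicit constants may depend on $d,\kappa,q,r,s$.

Fix a smooth radial function $\varphi$ which equals $1$ for $|\xi|\leq1$ and $0$ for $|\xi|\geq\frac32$, and let $\chi(\xi)=\varphi(\xi)-\varphi(2\xi)$. For $\rho\in2^\Z$, the tangential Littlewood--Paley projector $P_\rho$ has symbol $\chi(\xi/\rho)$. This symbol is supported in the annulus $A_\rho=\{\rho/2\leq|\xi|\leq2\rho\}$, and equals $1$ for $\frac34\rho\leq|\xi|\leq\rho$.

We work in the spaces of Ifrim and Tataru \cite{IT}. For a pair $U=(\sigma,w)$, consisting of a function and a vector field on $\Omega$, and an integer $k\geq0$, their norms are
\[
\|U\|_{\HH}^2=\int_\Omega y^{a-1}\big(|\sigma|^2+\kappa y|w|^2\big)\,dx,\qquad
\|U\|_{\HH^{2k}}^2=\sum_{l=0}^k\ \sum_{|\beta|\leq k+l}\|y^l\partial^\beta U\|_{\HH}^2 .
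\]
For other values $s>0$, the space $\HH^{2s}$ is obtained by complex interpolation. The norms $L^q_tL^r_x$ carry no weight. As in \cite{Av}, the solution of \eqref{wave} is the one given by the Laguerre expansion, which we recall in \eqref{solution}.

\subsection{Main results}

\begin{definition}
A pair $(q,r)\in[2,\infty]^2$ is wave-admissible if $\frac1q+\frac{d-1}{2r}\leq\frac{d-1}4$. Its critical regularity is
\[
s_c=d\theta-\frac1{2q}+\frac a2+1.
\]
\end{definition}

In the notation of \cite{Av}, we have $s_c=\frac1{2q}+\gamma+\frac1{2\kappa}+1$ for a wave Strichartz triple $(q,r,\gamma)$, and $s_c=2-\gamma$ for an Euler Strichartz triple. The first statement below therefore contains both of the counterexample theorems \cite[Theorems 1.5 and 1.7]{Av}.

\begin{theorem}\label{t:counter}
Let $(q,r)$ be wave-admissible and $s\geq0$. There are solutions $\psi^j=P_{2^{2j}}\psi^j$ of \eqref{wave}, $j\geq0$, such that
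\[
\|(\partial_t\psi^j,\nabla\psi^j)(0)\|_{\HH^{2s}}\leq1,\qquad
\|\nabla^2\psi^j\|_{L^q_tL^r_x([0,1]\times\Omega)}\gtrsim2^{2j(s_c-s)}.
\]
In particular, $2^{-2j\alpha}\|\nabla^2\psi^j\|_{L^q_tL^r_x([0,1]\times\Omega)}\to\infty$ for every $\alpha<s_c-s$.
\end{theorem}

The second statement is \cite[Theorem 1.9]{Av}. A \emph{gallery wave of mode $n$} is a function whose tangential Fourier transform has the form $F(\xi)e^{-|\xi|y}L_n^{a-1}(2|\xi|y)$, where $L_n^{a-1}$ is the Laguerre polynomial.

\begin{theorem}\label{t:gallery}
Let $(q,r)$ be wave-admissible, with $(d,q,r)\neq(3,2,\infty)$. Let $u_0$ be a gallery wave of mode $n$ with tangential frequencies in $A_\rho$, and let $u_1=0$. Then
\[
\|u\|_{L^q_tL^r_x(\R\times\Omega)}\lesssim_n\rho^{s_c-2}\|(0,\nabla u_0)\|_{\HH}.
\]
\end{theorem}

The main theorem treats general data.

\begin{theorem}\label{t:main}
Let $d\geq2$, $\kappa>0$, and let $(q,r)$ be wave-admissible, with $(d,q,r)\neq(3,2,\infty)$. Assume that $s>s_c$, or that $s=s_c$ and $2<r<\infty$. Then the solution of \eqref{wave} satisfies
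\begin{equation}\label{main}
\|\nabla^2u\|_{L^q_tL^r_x(\R\times\Omega)}\lesssim\|(u_1,\nabla u_0)\|_{\HH^{2s}}.
\end{equation}
\end{theorem}

\begin{remark}
For $s>s_c$ this is \cite[Theorem 1.10]{Av}, except that the constant there depends on the length of the time interval when $(d,q,r)=(2,4,\infty)$. The case $s=s_c$ is not treated in \cite{Av}. We make no claim about $s=s_c$ when $r=2$ or $r=\infty$.
\end{remark}

\subsection{Further historical comments}
The proof of Theorem \ref{t:main} in \cite[Section 6]{Av} groups the modes into dyadic clusters. It bounds each cluster pointwise, using for $\kappa>1$ the Laguerre asymptotics of Askey--Wainger \cite{AW} and Muckenhoupt \cite{Mu}, and then bounds its iterated dilation derivatives. Next it estimates the $TT^*$ kernel of a cluster in stationary and nonstationary regions. Finally, it interpolates with an energy estimate. None of these steps is needed here. We keep from \cite{Av} the Laguerre expansion, the reduction of one mode to an equation on $\R^{d-1}$, and the example behind Theorem \ref{t:counter}, but we do not rely on any statement proved there. The reduction of one mode goes back to Ivanovici's work \cite{Iv} on convex domains. The sequel \cite{Av2} deals with other Euler backgrounds, which we do not consider.

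When $2a$ is an integer, the substitution $y=|z|^2/4$, $z\in\R^{2a}$, turns $y\Delta+a\partial_y$ into the Baouendi--Grushin operator $\Delta_z+\frac14|z|^2\Delta_{x'}$ on functions radial in $z$. The work closest in method to ours is that of Burq and Latocca \cite{BL} on Schr\"odinger flows for such operators. They use Euclidean dispersion on each Hermite mode and Sobolev embedding in the degenerate variable, and then they sum over the modes. We follow that scheme. Summation over Laguerre modes was used earlier on Heisenberg and H-type groups by Bahouri--G\'erard--Xu \cite{BGX} and Del Hierro \cite{DH}. Strichartz norms with an inner $L^2$ norm in the transverse variable were used on product spaces by Tzvetkov and Visciglia \cite{TV}.

The summation in \cite{BL} requires, in our notation, $m\theta>\frac12$. Such a condition would exclude part of the range of Theorem \ref{t:main}, including all of $d=2$. We remove it by a further gain of $\mu_n^{-1/2}$ on the $n$-th mode, which comes from Lemma \ref{l:laguerre}.

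\subsection{An outline of the paper}
In Section \ref{s:modes} we prove the $L^2$ bound for Laguerre functions and expand the solution into gallery modes. In Section \ref{s:gallery} we estimate a single mode, keeping track of the dependence on $n$. In Section \ref{s:strichartz} we sum these estimates. Section \ref{s:counter} contains the scaling argument for Theorem \ref{t:counter}.

\section{Whispering gallery modes}\label{s:modes}

\subsection{The Laguerre functions}
Let
\[
B_n(y)=e^{-y}L_n^{a-1}(2y),\qquad b_n=\Big(\frac{2^a\,n!}{\Gamma(n+a)}\Big)^{1/2}B_n .
\]
We use three classical facts, valid for every $a>0$; see \cite[Sections 5.1 and 5.7]{Sz}. The functions $b_n$ form an orthonormal basis of $L^2(\R_+,y^{a-1}dy)$. They solve
\begin{equation}\label{ode}
-\kappa y\,b_n''-b_n'+\kappa y\,b_n=\mu_nb_n.
\end{equation}
Finally, they have the generating function
\begin{equation}\label{gen}
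\sum_{n\geq0}B_n(y)z^n=(1-z)^{-a}\exp\Big(-y\,\frac{1+z}{1-z}\Big),\qquad |z|<1.
\end{equation}

The next lemma is the only estimate for these functions that we need. The identity in its proof is a form of the classical connection formula for Laguerre polynomials.

\begin{lemma}\label{l:laguerre}
Let $K\in\{2,3\}$ and $0\leq k\leq K$. Then $\|b_n^{(k)}\|_{L^2(\R_+,dy)}\lesssim\mu_n^{K-1+a/2}$.
\end{lemma}

\begin{proof}
Let $\ell_n(y)=e^{-y}L_n^0(2y)$ be the functions $B_n$ that correspond to $a=1$. They are orthogonal in the unweighted space $L^2(\R_+,dy)$, with $\|\ell_n\|^2=\frac12$. Differentiating \eqref{gen} in $y$, and comparing with the case $a=1$, we get
\[
\sum_nB_n^{(k)}z^n=(-1)^k(1+z)^k(1-z)^{1-a-k}\sum_n\ell_nz^n .
\]
Thus $B_n^{(k)}=\sum_{j\leq n}c_j\ell_{n-j}$, where $c_j$ are the Taylor coefficients of $(-1)^k(1+z)^k(1-z)^{1-a-k}$. By the binomial series, $|c_j|\lesssim(1+j)^{a+k-2}\leq(1+j)^{a+K-2}$. Since $a+K-2>0$,
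\[
\|B_n^{(k)}\|_{L^2(dy)}^2=\frac12\sum_{j\leq n}c_j^2\lesssim(1+n)^{2a+2K-3}.
\]
It remains to note that $n!/\Gamma(n+a)\approx(1+n)^{1-a}$ and $\mu_n\approx1+n$.
\end{proof}

\subsection{The expansion of a solution}
For a vector field $W$, let $\delta W=-\kappa y\,\nabla\cdot W-W_d$, so that \eqref{wave} reads $\partial_t^2u+\delta\nabla u=0$. For fixed $\xi\neq0$, we write $\nabla_\xi=(i\xi,\partial_y)$ and $\delta_\xi$ for the Fourier transforms of $\nabla$ and $\delta$, and we set
\[
\langle\phi,\psi\rangle_0=\int_0^\infty\phi\,\overline\psi\,y^{a-1}dy,\qquad
\langle V,W\rangle_1=\kappa\int_0^\infty V\cdot\overline W\,y^a\,dy .
\]
If $G,\partial_yG\in L^1(y^ady)$, then $G(y)=-\int_y^\infty\partial_yG$, and Fubini's theorem gives
\begin{equation}\label{fubini}
a\int_0^\infty G\,y^{a-1}dy=-\int_0^\infty\partial_yG\,y^a\,dy,
\end{equation}
with both integrals absolutely convergent. Taking $G=\phi\overline{W_d}$, we obtain Green's formula
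\begin{equation}\label{green}
\langle\nabla_\xi\phi,W\rangle_1=\langle\phi,\delta_\xi W\rangle_0 .
\end{equation}
By Cauchy--Schwarz, this applies when one of $\phi,W$ is a polynomial times $e^{-|\xi|y}$, and the other lies, together with its derivative, in $L^2(y^ady)$ or in $L^2(y^{a+1}dy)$.

We now define
\[
\lambda_n(\xi)=\mu_n|\xi|,\qquad e_n(\xi,y)=|\xi|^{a/2}b_n(|\xi|y),\qquad v_n=\lambda_n^{-1/2}\nabla_\xi e_n .
\]
The $e_n$ form an orthonormal basis for $\langle\cdot,\cdot\rangle_0$, and \eqref{ode} says that $\delta_\xi v_n=\lambda_n^{1/2}e_n$. By \eqref{green}, the $v_n$ are orthonormal for $\langle\cdot,\cdot\rangle_1$. To any pair $U=(\sigma,w)\in\HH$ we attach the coefficients
\[
f_n(\xi)=\langle\hat w,v_n\rangle_1,\qquad g_n(\xi)=\langle\hat\sigma,e_n\rangle_0 .
\]

\begin{lemma}\label{l:energy}
For every $s\geq0$ and $U\in\HH^{2s}$,
\[
\sum_n\int(1+\lambda_n)^{2s}\big(|f_n|^2+|g_n|^2\big)\,d\xi\lesssim\|U\|_{\HH^{2s}}^2 .
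\]
\end{lemma}

\begin{proof}
For $s=0$ this follows from Bessel's inequality and Plancherel's theorem.

Let $\mathcal LU=(\delta\nabla\sigma,\nabla\delta w)$. This operator is a constant coefficient combination of terms $y\partial_i\partial_j$ and $\partial_i$, so by the Leibniz rule it maps $\HH^{2k+2}$ to $\HH^{2k}$. If $U\in\HH^2$, then $\sigma$ and $\nabla\sigma$ lie, with their first derivatives, in $L^2(y^{a+1}dx)$. Likewise, $w$ and $\delta w$ lie, with their first derivatives, in $L^2(y^adx)$. For almost every $\xi$ we may therefore apply \eqref{green} twice to each component, and we find that the coefficients of $\mathcal LU$ are $\lambda_nf_n$ and $\lambda_ng_n$.

For an integer $s=k$, the lemma now follows from the case $s=0$ applied to $(1+\mathcal L)^kU$. The remaining cases follow by interpolating the linear map $U\mapsto(f_n,g_n)$. Here we use that the complex interpolation spaces between $L^2(\omega_0)$ and $L^2(\omega_1)$ are $L^2(\omega_0^{1-\vartheta}\omega_1^\vartheta)$, $0<\vartheta<1$; see \cite[Theorem 5.5.3]{BeLo}.
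\end{proof}

Now let $U=(u_1,\nabla u_0)\in\HH$. For almost every $\xi$, both $\hat u_0$ and $\partial_y\hat u_0$ lie in $L^2(y^ady)$. By \eqref{fubini} with $G=|\hat u_0|^2$, we also have $\hat u_0\in L^2(y^{a-1}dy)$, and \eqref{green} gives $\langle\hat u_0,e_n\rangle_0=\lambda_n^{-1/2}f_n$. The solution of \eqref{wave} is thus
\begin{equation}\label{solution}
\hat u(t,\xi,y)=\sum_{n\geq0}\lambda_n^{-1/2}\Big(f_n\cos\big(t\sqrt{\lambda_n}\big)+g_n\sin\big(t\sqrt{\lambda_n}\big)\Big)e_n(\xi,y).
\end{equation}
By orthonormality, the corresponding series for $(\partial_tu,\nabla u)$ converges in $\HH$, uniformly in $t$. Any solution with $(\partial_tu,\nabla u)\in C_t\HH^2$ is given by \eqref{solution}, because by \eqref{green} its coefficients obey $\partial_tf_n=\lambda_n^{1/2}g_n$ and $\partial_tg_n=-\lambda_n^{1/2}f_n$.

We let $u_{n,\rho}$ be the result of applying $P_\rho$ to the $n$-th term of \eqref{solution}, and we set
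\[
E_{n,\rho}=\int_{A_\rho}\big(|f_n|^2+|g_n|^2\big)\,d\xi .
\]

\section{Proof of Theorem \ref{t:gallery}}\label{s:gallery}

In this section and the next, $(q,r)$ is wave-admissible, $(d,q,r)\neq(3,2,\infty)$, and time ranges over $\R$. The propagator of the $n$-th mode is $e^{\pm it\sqrt{\mu_n|D'|}}$. It does not involve $y$, so it can be estimated one horizontal slice at a time.

\begin{lemma}\label{l:slice}
Let $\mu,\rho>0$ and $\lambda=\mu\rho$. If $h\in H^1(\Omega)$ has tangential frequencies in $A_\rho$, then
\[
\big\|e^{\pm it\sqrt{\mu|D'|}}h\big\|_{L^q_tL^r_x}\lesssim\mu^{-m\theta}\lambda^{d\theta-\frac1{2q}}\Big(\|h\|_{L^2(\Omega)}+\lambda^{-1}\|\partial_yh\|_{L^2(\Omega)}\Big).
\]
\end{lemma}

\begin{proof}
We first recall the Euclidean estimate. On $\R^m$, let $S(t)=e^{it|D'|^{1/2}}\tilde\chi(D')$, where $\tilde\chi\in C_c^\infty(\R^m\setminus\{0\})$ equals $1$ on $A_1$. The Hessian of $|\xi|^{1/2}$ has the radial eigenvalue $-\frac14|\xi|^{-3/2}$, and its other eigenvalues equal $\frac12|\xi|^{-3/2}$. It is therefore nondegenerate, and stationary phase \cite[Chapter VIII, Section 3]{St} gives
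\[
\|S(t)S(t')^*\|_{L^1\to L^\infty}\lesssim(1+|t-t'|)^{-m/2}.
\]
By Keel and Tao \cite[Theorem 1.2]{KT}, any family with this decay which is uniformly bounded on $L^2$ maps $L^2$ to $L^q_tL^r_{x'}$, provided that $q,r\geq2$, $\frac1q+\frac m{2r}\leq\frac m4$ and $(m,q,r)\neq(2,2,\infty)$. These are our assumptions. After rescaling $x'$ by $\rho$ and $t$ by $\pm\lambda^{1/2}$, we obtain
\begin{equation}\label{euclid}
\big\|e^{\pm it\sqrt{\mu|D'|}}g\big\|_{L^q_tL^r_{x'}}\lesssim\rho^{m\theta}\lambda^{-\frac1{2q}}\|g\|_{L^2(\R^m)}\qquad\text{if }\operatorname{supp}\hat g\subset A_\rho .
\end{equation}

Now let $v=e^{\pm it\sqrt{\mu|D'|}}h$. We apply the embedding $H^1(\R_+)\subset L^r(\R_+)$ in the variable $\lambda y$. We then use Minkowski's inequality, which is allowed since $q,r\geq2$:
\[
\|v\|_{L^q_tL^r_{x'}L^r_y}\lesssim\sum_{j=0}^1\lambda^{\theta-j}\|\partial_y^jv\|_{L^q_tL^r_{x'}L^2_y}\leq\sum_{j=0}^1\lambda^{\theta-j}\|\partial_y^jv\|_{L^2_yL^q_tL^r_{x'}} .
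\]
For each $y$, we apply \eqref{euclid} to $g=\partial_y^jh(\cdot,y)$. Since $\rho^{m\theta}\lambda^\theta=\mu^{-m\theta}\lambda^{d\theta}$, the lemma follows.
\end{proof}

\begin{proposition}\label{p:block}
For $|\beta|\leq2$, uniformly in $n\geq0$ and $\rho\in2^\Z$,
\[
\|\partial^\beta u_{n,\rho}\|_{L^q_tL^r_x}\lesssim\mu_n^{-\frac12-m\theta}\,\rho^{|\beta|-2}\,(\mu_n\rho)^{s_c}\,E_{n,\rho}^{1/2}.
\]
\end{proposition}

\begin{proof}
Let $\lambda=\mu_n\rho$, so that $\lambda_n\approx\lambda$ on $A_\rho$. By \eqref{solution},
\[
u_{n,\rho}=\sum_\pm e^{\pm it\sqrt{\mu_n|D'|}}h_\pm,\qquad
\hat h_\pm=\tfrac12\chi(\xi/\rho)\,\lambda_n^{-1/2}(f_n\mp ig_n)\,e_n .
\]
A change of variables gives $\|\partial_y^ke_n\|_{L^2(dy)}=|\xi|^{k+\frac{a-1}2}\|b_n^{(k)}\|_{L^2(dy)}$. For $j\in\{0,1\}$, the operator $\partial_y^j\partial^\beta$ contains at most $2+j$ normal derivatives. Plancherel's theorem and Lemma \ref{l:laguerre}, with $K=2+j$, therefore give
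\begin{align*}
\|\partial_y^j\partial^\beta h_\pm\|_{L^2(\Omega)}
&\lesssim\rho^{|\beta|+j+\frac{a-1}2}\,\mu_n^{j+1+\frac a2}\,\lambda^{-\frac12}E_{n,\rho}^{1/2}\\
&=\mu_n^{-\frac12}\,\rho^{|\beta|-2}\,\lambda^{j+1+\frac a2}E_{n,\rho}^{1/2}.
\end{align*}
We conclude by applying Lemma \ref{l:slice} to $h=\partial^\beta h_\pm$, since $d\theta-\frac1{2q}+1+\frac a2=s_c$.
\end{proof}

In the setting of Theorem \ref{t:gallery} we have $u=u_{n,\rho/2}+u_{n,\rho}+u_{n,2\rho}$. That theorem thus follows from Proposition \ref{p:block} with $\beta=0$ and Lemma \ref{l:energy} with $s=0$.

\section{Strichartz estimates}\label{s:strichartz}

\begin{proof}[Proof of Theorem \ref{t:main}]
We may truncate the coefficients to $n\leq N$ and $N^{-1}\leq|\xi|\leq N$, as long as our bounds do not depend on $N$. Indeed, the Hessians of the truncated solutions converge to $\nabla^2u$ as distributions, and the $L^q_tL^r_x$ norm is lower semicontinuous under this convergence. Thus only finitely many $u_{n,\rho}$ are nonzero.

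Let $\omega(\lambda)=\lambda^{2s_c}(1+\lambda)^{-2s}$, and define
\[
M_\rho^2=\sum_n\mu_n^{-1-2m\theta}\,\omega(\mu_n\rho),\qquad
Q_\rho^2=\sum_n(1+\mu_n\rho)^{2s}E_{n,\rho}.
\]
Proposition \ref{p:block} and the Cauchy--Schwarz inequality in $n$ give the first of the following bounds, and Lemma \ref{l:energy} gives the second:
\begin{equation}\label{pieces}
\|P_\rho\nabla^2u\|_{L^q_tL^r_x}\lesssim M_\rho Q_\rho,\qquad
\sum_{\rho\in2^\Z}Q_\rho^2\lesssim\|(u_1,\nabla u_0)\|_{\HH^{2s}}^2 .
\end{equation}
Since $s_c>0$, when $s>s_c$ the function $\omega$ decays like a power both at $0$ and at $\infty$. Hence
\begin{equation}\label{geometric}
\sup_{\lambda>0}\ \sum_{k\in\Z}\omega(2^k\lambda)<\infty\qquad\text{if }s>s_c .
\end{equation}

\emph{The case $s>s_c$, $r>2$.} Here $\theta>0$, so \eqref{geometric} gives
\[
\sum_\rho M_\rho^2\lesssim\sum_n\mu_n^{-1-2m\theta}<\infty .
\]
We sum \eqref{pieces} over $\rho$ using Cauchy--Schwarz, and obtain \eqref{main}.

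\emph{The case $s>s_c$, $r=2$.} Each interval $[2^k,2^{k+1})$ contains $O(2^k)$ of the numbers $\mu_n$, so $M_\rho^2\lesssim\sum_k\omega(2^k\rho)\lesssim1$. By Plancherel's theorem,
\begin{equation}\label{square}
\|\nabla^2u\|_{L^q_tL^r_x}^2\lesssim\sum_\rho\|P_\rho\nabla^2u\|_{L^q_tL^r_x}^2 .
\end{equation}
Together with \eqref{pieces}, this proves \eqref{main}.

\emph{The case $s=s_c$, $2<r<\infty$.} Now $\omega\leq1$ and $\theta>0$, so again $M_\rho\lesssim1$. For $1<r<\infty$ we have the Littlewood--Paley inequality $\|F\|_{L^r_{x'}}\lesssim\|(\sum_\rho|P_\rho F|^2)^{1/2}\|_{L^r_{x'}}$; see \cite[Section 6.1]{Gr}. Combined with Minkowski's inequality, it shows that \eqref{square} still holds, and we conclude as before.
\end{proof}

\section{Proof of Theorem \ref{t:counter}}\label{s:counter}

As in \cite{Av}, we rescale one solution of mode $0$. Choose a nonzero real radial function $F\in C_c^\infty(\{\frac34<|\xi|<1\})$, and let
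\[
\hat\psi(t,\xi,y)=\cos\big(t|\xi|^{1/2}\big)\,e^{-|\xi|y}F(\xi),\qquad \psi_\rho(t,x)=\psi(\rho^{1/2}t,\rho x),\qquad\rho=2^{2j}\geq1 .
\]
Each $\psi_\rho$ solves \eqref{wave}, and $P_\rho\psi_\rho=\psi_\rho$. Its initial data are $U_\rho=(0,\nabla\psi_\rho(0))$. The pair $U_1$ is smooth up to the boundary and decays rapidly with all its derivatives, so it lies in every $\HH^{2k}$. A change of variables gives
\[
\|y^l\partial^\beta U_\rho\|_{\HH}=\rho^{|\beta|-l+1-\frac{d+a}2}\|y^l\partial^\beta U_1\|_{\HH}.
\]
It follows that
\[
\|U_\rho\|_{\HH^{2s}}\leq C\rho^{s+1-\frac{d+a}2}
\]
for integers $s\geq0$, and then for all $s\geq0$ by the interpolation inequality. On the other hand,
\[
\|\nabla^2\psi_\rho\|_{L^q_tL^r_x([0,1]\times\Omega)}=\rho^{2-\frac1{2q}-\frac dr}\|\nabla^2\psi\|_{L^q_tL^r_x([0,\rho^{1/2}]\times\Omega)}\gtrsim\rho^{2-\frac1{2q}-\frac dr}.
\]
The two exponents differ by $s_c-s$, so the functions $\psi^j=C^{-1}\rho^{\frac{d+a}2-s-1}\psi_\rho$ have the required properties. \qed

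\begin{thebibliography}{99}

\bibitem{AW} R. Askey and S. Wainger, \emph{Mean convergence of expansions in Laguerre and Hermite series}, Amer. J. Math. 87 (1965), 695--708.

\bibitem{Av} O.-N. Avadanei, \emph{Strichartz estimates and gallery waves for the irrotational compressible Euler equation in a vacuum setting}, arXiv:2504.17932.

\bibitem{Av2} O.-N. Avadanei, \emph{Counterexamples to Strichartz estimates for general irrotational compressible Euler backgrounds and positive estimates for a spherical isotropic background solution}, arXiv:2611.19555.

\bibitem{BGX} H. Bahouri, P. G\'erard and C.-J. Xu, \emph{Espaces de Besov et estimations de Strichartz g\'en\'eralis\'ees sur le groupe de Heisenberg}, J. Anal. Math. 82 (2000), 93--118.

\bibitem{BeLo} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces: An Introduction}, Springer, 1976.

\bibitem{BL} N. Burq and M. Latocca, \emph{Strichartz estimates for a class of Baouendi--Grushin operators}, arXiv:2411.19808.

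\bibitem{DH} M. Del Hierro, \emph{Dispersive and Strichartz estimates on H-type groups}, Studia Math. 169 (2005), 1--20.

\bibitem{Gr} L. Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer, 2014.

\bibitem{IT} M. Ifrim and D. Tataru, \emph{The compressible Euler equations in a physical vacuum: a comprehensive Eulerian approach}, arXiv:2007.05668.

\bibitem{Iv} O. Ivanovici, \emph{Counterexamples to Strichartz estimates for the wave equation in domains}, Math. Ann. 347 (2010), 627--673.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.

\bibitem{Mu} B. Muckenhoupt, \emph{Mean convergence of Hermite and Laguerre series. II}, Trans. Amer. Math. Soc. 147 (1970), 433--460.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

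\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.

\bibitem{TV} N. Tzvetkov and N. Visciglia, \emph{Small data scattering for the nonlinear Schr\"odinger equation on product spaces}, Comm. Partial Differential Equations 37 (2012), 125--135.

\end{thebibliography}

\end{document}
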